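\documentclass[12pt]{article}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sJ}{\mathscr{J}}

\title{Quantization of conductance without rapid decrease}
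\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify Kitaev's pairing between an idempotent and a partition into $2m+1$ pieces with the Chern number of an explicit family over the $2m$-torus. For three pieces, the pairing is quantized whenever its six summands are trace class. On $\ZZ^{2m}$ it is quantized for kernels decaying like $|x-y|^{-\alpha}$ with $\alpha>2m$, and this exponent is sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how much locality is needed for the position-space formula for Hall conductance to give an integer. Let $n=2m\geq2$, let a sample $M$ be cut into pieces $A_0,\dots,A_n$, and identify each piece with multiplication by its characteristic function. For a bounded idempotent $P$ on $L^2(M)$, put
\begin{equation}\label{eq:pairing}
\begin{aligned}
[A_0,\dots,A_n]_P&:=\sum_{\sigma}\sgn(\sigma)\,A_{\sigma_0}PA_{\sigma_1}P\cdots A_{\sigma_n}P,\\
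\kappa(P)&:=\frac{(2\pi i)^m\,n!}{m!}\,\Tr[A_0,\dots,A_n]_P,
\end{aligned}
\end{equation}
where $\sigma$ runs over the permutations of $\{0,\dots,n\}$. For $n=2$ and a Fermi projection $P$, the number $\kappa(P)=4\pi i\,\Tr[A,B,C]_P$ is Kitaev's expression for the Hall conductance \cite[Appendix C]{Kitaev}.

Ludewig and Thiang \cite[Theorem 3.24]{LT} proved, for $n=2$, that $\kappa(P)$ is a locally constant integer equal to the Kubo trace. They assume that $M$ has bounded geometry and polynomial growth, that $P$ belongs to the algebra $\sB(M)$ of operators whose local trace norms decay faster than every power, and that the partition comes from two polynomially transverse half-spaces. They leave open whether the last assumption can be dropped for polynomial partitions \cite[Remark 3.25]{LT}.

Our main Theorem \ref{thm:main} replaces these assumptions by a condition on products of $P$ and the $A_j$, and holds for every even $n$. It has the following consequences, none of which requires $P$ to be self-adjoint.
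\begin{itemize}
\item For $n=2$, on any Hilbert space, $\kappa(P)\in\ZZ$ whenever the six summands in Eq.\ \eqref{eq:pairing} are trace class. This answers the question above (Corollary \ref{cor:three}).
\item For all even $n$ and on any discrete metric space, $\kappa(P)\in\ZZ$ whenever the long-range part of $P$ is Hilbert--Schmidt (Theorem \ref{thm:HS}). Here the trace is an absolutely convergent sum over the diagonal.
\item For the standard partition of $\ZZ^n$, decay $|P(x,y)|\leq C(1+|x-y|)^{-\alpha}$ forces integrality if $\alpha>n$. For $\alpha=n$, a continuum of values occurs (Corollary \ref{cor:power} and Theorem \ref{thm:sharp}).
\item The Kubo trace of $n$ half-spaces equals the same integer (Theorem \ref{thm:Kubo}), and this integer is locally constant in the operator norm.
\item For locally trace class idempotents of finite propagation, $\kappa(P)=0$. This settles a second question, from \cite[\S4.2]{LT} (Theorem \ref{thm:vanishing}).
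\end{itemize}
Section \ref{sec:physics} applies these results to hyperbolic lattices and to mobility gaps.

\paragraph{Historical remarks.}
The closest result in higher degree is \cite{LT2}, which proves quantization with the normalization \eqref{eq:pairing} for idempotents of strictly finite propagation. That paper also treats odd $n$, which we do not, and announces a sequel on approximately finite propagation, which we have not seen. The proof in \cite{LT} rests on Kitaev's determinant identity, established in \cite{EF} under an extra hypothesis and in \cite{Thiang-det} in general. This route applies to a pair of half-spaces. Carey--Pincus theory was applied to Hall conductance in \cite{Thiang-Fock,TX}; when $P=P^*$, it gives another proof of the integrality in Corollary \ref{cor:three}.

Weak decay conditions are classical for \emph{covariant} projections in Euclidean geometry: see \cite{ASS} for power laws and \cite{BES,PLB} for Sobolev conditions. Deterministic mobility gaps on $\ZZ^2$ are treated in \cite{EGS}. Vanishing theorems for strictly local projections are known in the periodic case \cite{CMST,Read}, and on two-dimensional lattices without periodicity \cite{KF,SR}.

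Our proof borrows several ideas. Realizing a conductance as a Chern number over a torus of auxiliary parameters goes back to \cite{AS}. Our family iterates the boundary map of Bass's negative $K$-theory \cite{Bass}, and is an explicit counterpart of the dimension reduction in \cite{LT2}. The ideal of words containing every letter occurs in Cuntz's noncommutative spheres \cite{Cuntz}.

\section{The pairing as a Chern number}

\subsection{Words and admissible idempotents}

Let $A_0,\dots,A_n$ be mutually orthogonal projections with sum $1$ on a separable Hilbert space $\sH$, where $n=2m\geq 2$. Let $P$ be a bounded idempotent, and write $P_T=PTP$. Let $\Alt(T_1,\dots,T_q)=\sum_\sigma\sgn(\sigma)T_{\sigma_1}\cdots T_{\sigma_q}$ and $[T_0,\dots,T_n]_P=\Alt(T_0P,\dots,T_nP)$. In $[1,T_1,\dots,T_n]_P$, the terms in which $1$ is not in the first position cancel, because $n$ is even. Therefore
\begin{equation}\label{eq:Alt}
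[1,T_1,\dots,T_n]_P=\Alt(P_{T_1},\dots,P_{T_n}),\qquad [A_0,\dots,A_n]_P=\Alt(P_{A_1},\dots,P_{A_n}).
\end{equation}

A \emph{word} is a product
\[
w=A_{i_0}PA_{i_1}P\cdots PA_{i_l},\qquad l\geq0.
\]
It is \emph{closed} if $i_0=i_l$, and \emph{full} if each of $0,\dots,n$ occurs among its indices. For $I\subseteq\{0,\dots,n\}$, let $\sJ_I$ be the linear span of the words containing every index in $I$. Then $\sA:=\sJ_\emptyset$ is the unital algebra generated by $P$ and the $A_j$, and $\sJ_I\sJ_{I'}\subseteq\sJ_{I\cup I'}$. We write $\sJ_j=\sJ_{\{j\}}$, and $\sJ$ for the span of the full words. No closures are taken.

\begin{dfn}\label{dfn:admissible}
The idempotent $P$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item every closed full word is Hilbert--Schmidt;
\item there is a linear functional $\tau:\sJ\to\CC$ which equals $\Tr$ on the trace class elements of $\sJ$, and satisfies $\tau(ww')=\tau(w'w)$ whenever the words $w,w'$ together contain every index.
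\end{enumerate}
In this case, $\kappa(P)$ is defined by Eq.\ \eqref{eq:pairing} with $\tau$ in place of $\Tr$.
\end{dfn}

We extend $\tau$ to matrices by summing over the diagonal, and use the symbols $\sA,\sJ_I$ for matrices over these spaces as well. By linearity,
\begin{equation}\label{eq:cyclic}
\tau(TT')=\tau(T'T)\qquad\text{for }T\in\sJ_I,\ T'\in\sJ_{I'},\ I\cup I'=\{0,\dots,n\}.
\end{equation}

\begin{lem}\label{lem:tc}
If all closed full words are trace class, then $P$ is admissible.
\end{lem}

\begin{proof}
Take $\tau(T)=\sum_j\Tr(A_jTA_j)$. Both $\tau(ww')$ and $\tau(w'w)$ vanish unless each of $w,w'$ begins with the index on which the other ends. In that case, $ww'$ and $w'w$ are closed full words. They are both trace class, so their traces agree by Lidskii's theorem \cite[Corollary 3.8]{Simon}.
\end{proof}

\subsection{A family over the torus}

Let $x$ and $z$ be commuting variables, with $z$ invertible. Put $r=(2-z-z^{-1})(x-x^2)$, so that $(1+(z-1)x)(1+(z^{-1}-1)x)=1-r$. The column and row
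\[
f=\begin{pmatrix}r\\1+(z-1)x\end{pmatrix},\qquad g=\Big(r,\ (1+r)\big(1+(z^{-1}-1)x\big)\Big)
\]
satisfy $gf=1$. Thus $e(x,z):=fg$ is an idempotent $2\times2$ matrix over $\ZZ[x,z^{\pm1}]$. With $e_0=\mathrm{diag}(0,1)$, the entries of $e(x,z)-e_0$ are divisible by $x-x^2$. On the cylinder $[0,1]\times\TT$, where $\TT$ is the unit circle, we have $\tr(e\,de\,de)=d(g\,df)$. The form $g\,df$ restricts to $0$ at $x=0$ and to $dz/z$ at $x=1$, so
\begin{equation}\label{eq:Bott}
\int_{[0,1]\times\TT}\tr(e\,de\,de)=2\pi i.
\end{equation}

Define idempotents $P_k=P_k(z_{k+1},\dots,z_n)$ on $\CC^{2^{n-k}}\otimes\sH$ by descending recursion:
\begin{equation}\label{eq:recursion}
P_n=P,\qquad x_k=(1-A_k)P_k(1-A_k),\qquad P_{k-1}=e(x_k,z_k).
\end{equation}
They are Laurent polynomials in the $z_j$. Let $c_n=0$, and for $k<n$ let $c_k=e_0\otimes1$, a scalar matrix of the same size as $P_k$.

\begin{lem}\label{lem:family}
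The coefficients of $P_k-c_k$ lie in $\sJ_{\{k+1,\dots,n\}}$, and are annihilated on both sides by $A_j$ for $j>k$. In particular, the entries of the coefficients of $P_0-c_0$ are linear combinations of closed full words.
\end{lem}

\begin{proof}
For $k=n$ there is nothing to prove. Assume the claim for some $k\geq1$. Since $P_k$ is idempotent and $c_k$ commutes with $A_k$,
\[
x_k-x_k^2=(1-A_k)(P_k-c_k)A_k(P_k-c_k)(1-A_k).
\]
This lies in $\sJ_{\{k,\dots,n\}}$ and is annihilated on both sides by $A_j$ for $j\geq k$. Each block of $P_{k-1}-c_{k-1}$ is $x_k-x_k^2$ times a polynomial in $x_k,z_k^{\pm1}$, so it has the same properties. The last assertion follows from $P_0-c_0=A_0(P_0-c_0)A_0$.
\end{proof}

\begin{lem}\label{lem:Chern}
If $P$ is admissible, then
\[
\Ch(P_0):=\frac{1}{m!\,(2\pi i)^m}\int_{\TT^n}\Tr\big(P_0\,(dP_0)^n\big)\in\ZZ.
\]
For each $L>0$ there is $\delta=\delta(n,L)>0$ such that this integer agrees for any two admissible idempotents $P,P'$ of norm at most $L$ with $\|P-P'\|<\delta$.
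\end{lem}

\begin{proof}
By Lemma \ref{lem:family}, $P_0-c_0$ has Hilbert--Schmidt coefficients. Let $\Pi$ run through finite-rank projections on $\sH$ increasing strongly to $1$. Then $\Pi(P_0-c_0)\Pi\to P_0-c_0$ in Hilbert--Schmidt norm, uniformly on $\TT^n$ and together with first derivatives. For large $\Pi$, let $Q_\Pi$ be the Riesz idempotent of $c_0+\Pi(P_0-c_0)\Pi$ for the contour $|\lambda-1|=\frac12$. The resolvent formula shows that $Q_\Pi\to P_0$ in operator norm and $dQ_\Pi\to dP_0$ in Hilbert--Schmidt norm, uniformly. As $n\geq2$, we get $\Ch(Q_\Pi)\to\Ch(P_0)$.

The idempotent $Q_\Pi$ commutes with $\Pi$, and is constant on the range of $1-\Pi$. So $\Ch(Q_\Pi)$ is, up to sign, the integral of the Chern character of the vector bundle $\mathrm{ran}(\Pi Q_\Pi)$. On a torus this is an integer, namely the index of the twisted Dirac operator. Hence $\Ch(P_0)=\Ch(Q_\Pi)\in\ZZ$ for large $\Pi$.

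Finally, $P_0$ is a fixed polynomial in $P,A_j,z_j^{\pm1}$. Thus $\|P_0\|\leq C$ and $\|P_0-P_0'\|\leq C\delta$ on $\TT^n$, with $C=C(n,L)$. For small $\delta$ and large $\Pi$, we obtain $\|Q_\Pi-Q'_\Pi\|<\|2Q_\Pi-1\|^{-1}$, and the two bundles are isomorphic.
\end{proof}

\subsection{Removing one piece of the partition}

Assume that $P$ is admissible. We will compare $\Ch(P_0)$ with $\kappa(P)$ by following Eq.\ \eqref{eq:recursion} one step at a time. Each step exchanges the derivation $[A_k,\cdot\,]$ for $z_k\partial/\partial z_k$.

Fix $0\leq k\leq n$ and a compact manifold with corners $B$. A \emph{$k$-family over $B$} is a function $Q$ from $B\times\TT^{n-k}$ to the idempotent matrices over $\sA$, with the following properties. It takes values in a finite-dimensional subspace, is smooth on $B$, is a Laurent polynomial in $z_{k+1},\dots,z_n$, and satisfies
\[
[A_j,Q]=0,\qquad \partial Q/\partial z_j\in\sJ_j\qquad\text{for all }j>k.
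\]
By Lemma \ref{lem:family}, $P_k$ is a $k$-family over a point.

Let $d$ be the exterior derivative on $B$. Adjoin odd variables $\xi_0,\dots,\xi_n$ which anticommute with each other and with $1$-forms, and commute with operators. Using graded commutators, put
\[
\Theta=\sum_{j\leq k}\xi_jA_j,\qquad \partial=\sum_{j>k}\xi_j\,z_j\frac{\partial}{\partial z_j},\qquad\nabla=d+\partial+[\Theta,\cdot\,].
\]
The $A_j$ commute, so $\Theta^2=0$ and $\nabla^2=0$. Let $\Theta',\nabla'$ be obtained by setting $\xi_k=0$.

For $\omega$ in the algebra generated by $Q,\Theta,dQ,\partial Q$, define a differential form $\langle\omega\rangle$ on $B$ as follows: take the coefficient of $\xi_0\cdots\xi_n$ (written on the right), take its constant term in $z_{k+1},\dots,z_n$, and apply $\tau$. In the generators, each $\xi_j$ multiplies an element of $\sJ_j$. Hence $\langle\omega\rangle$ is defined, and by Eq.\ \eqref{eq:cyclic} it vanishes on graded commutators.

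If $k\geq1$ and $dQ$ takes values in $\sJ_k$, we define $\langle\omega\rangle'$ in the same way, with $\Theta'$ in place of $\Theta$ and with $\xi_k$ omitted from $\xi_0\cdots\xi_n$. We use it only for $\omega$ of total degree greater than $n$. Every contributing term then contains a factor $dQ$, which supplies the index $k$. So $\langle\cdot\rangle'$ is also defined and vanishes on graded commutators. Consider
\begin{align*}
\varphi_k(Q)&=\tfrac{1}{m!}\big\langle\Theta\, Q(\nabla Q)^{2m}\big\rangle,\\
\eta_k(Q)&=\tfrac1{m!}\big\langle\Theta' Q(\nabla' Q)^{2m}\big\rangle',\\
\psi_k(Q)&=\tfrac{1}{(m+1)!}\big\langle\Theta\, Q(\nabla Q)^{2m+2}\big\rangle.
\end{align*}
These are forms on $B$ of degrees $0$, $1$ and $2$. They are compatible with restriction to submanifolds, and additive under direct sums.

\begin{lem}\label{lem:forms}
Let $k\geq1$, and let $Q$ be a $k$-family.
\begin{enumerate}[(i)]
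\item The form $\psi_k(Q)$ is closed.
\item If $Q$ commutes with $A_k$, then $\psi_k(Q)=0$.
\item If $dQ$ takes values in $\sJ_k$, then $d\eta_k(Q)=(-1)^k\,k\,\psi_k(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F=2Q-1$, $u=[\Theta,Q]$, $u'=[\Theta',Q]$ and $v=dQ+\partial Q$. Then $F^2=1$, and $F$ anticommutes with $u,u',v$. For $\gamma=Q(\nabla Q)^{2p}$ we have
\[
\nabla\gamma=(\nabla Q)^{2p+1}=[Q,F(\nabla Q)^{2p+1}],\qquad d(\Theta\gamma)=-\Theta\nabla\gamma+\Theta\,\partial\gamma+\Theta[\Theta,\gamma].
\]
The constant term of $\Theta\,\partial\gamma$ is zero, and $\langle\Theta[\Theta,\gamma]\rangle=0$ by cyclicity and $\Theta^2=0$. Using cyclicity again,
\begin{equation}\label{eq:transgression}
d\big\langle\Theta\, Q(\nabla Q)^{2p}\big\rangle=-\big\langle[\Theta,Q]\,F(\nabla Q)^{2p+1}\big\rangle=\big\langle Fu\,(u+v)^{2p+1}\big\rangle.
\end{equation}
Under the hypothesis of (iii), the same calculation holds with primes.

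(i) Since $\sum_{j\leq k}[A_j,Q]=0$, we have
\begin{equation}\label{eq:u}
u=\sum_{j<k}(\xi_j-\xi_k)[A_j,Q].
\end{equation}
Thus $u$ and $v$ involve only $n$ linear combinations of the $n+1$ variables $\xi_j$, and the right side of Eq.\ \eqref{eq:transgression} is zero.

(ii) Now $u=\sum_{j<k-1}(\xi_j-\xi_{k-1})[A_j,Q]$, so $\nabla Q$ involves only $n-1$ linear combinations. The factor $\Theta$ raises the degree in $\xi$ to at most $n$.

(iii) The expression $\langle F(tu'+v)^{2m+2}\rangle'$ is homogeneous of degree $k$ in the scalar $t$. Its derivative at $t=1$ is a sum of $2m+2$ terms. They are all equal, since moving the last odd factor to the front and then past $F$ produces two minus signs. So
\[
k\,\big\langle F(\nabla'Q)^{2m+2}\big\rangle'=(2m+2)\big\langle Fu'(u'+v)^{2m+1}\big\rangle'.
\]
An even power of an odd element is a graded commutator, so $F$ may be replaced by $2Q$ on the left. The primed version of Eq.\ \eqref{eq:transgression} now gives
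\begin{equation}\label{eq:deta}
d\eta_k(Q)=\frac{k}{(m+1)!}\big\langle Q(\nabla'Q)^{2m+2}\big\rangle'.
\end{equation}
Let $G$ be the coefficient of $\prod_{j\neq k}\xi_j$ in $Q(\nabla'Q)^{2m+2}$. By Eq.\ \eqref{eq:u}, the part of $Q(\nabla Q)^{2m+2}$ of degree $n$ in $\xi$ is $G\prod_{j<k}(\xi_j-\xi_k)\prod_{j>k}\xi_j$. For every $i\leq k$,
\[
\xi_i\prod_{j<k}(\xi_j-\xi_k)=\xi_k\prod_{j<k}(\xi_j-\xi_k)=(-1)^k\xi_0\cdots\xi_k.
\]
So the top coefficient of $\Theta\,Q(\nabla Q)^{2m+2}$ is $(-1)^k(A_0+\dots+A_k)G$. For $j>k$, the projection $A_j$ commutes with every factor in $G$, and annihilates the factor $[A_0,Q]$ present in each term. Hence this coefficient equals $(-1)^kG$, and (iii) follows from Eq.\ \eqref{eq:deta}.
\end{proof}

\begin{prop}\label{prop:step}
For $1\leq k\leq n$, we have $\varphi_{k-1}(P_{k-1})=-k\,\varphi_k(P_k)$.
\end{prop}

\begin{proof}
Let $\Delta=\{(s,t):s,t\geq0,\ s+t\leq1\}$, and consider the $k$-family
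\[
Q=e(sP_k+tx_k,\,z)\qquad\text{over }B=\Delta\times\TT.
\]
By Lemma \ref{lem:forms}(i) and Stokes' theorem, the integral of $\psi_k(Q)$ over $\partial\Delta\times\TT$ is zero. We compute the contributions of the three edges.

\emph{From $(0,0)$ to $(1,0)$.} Here $Q=Q_1+Q_2$, where $Q_1=e(s,z)\otimes P_k$ and $Q_2=e_0\otimes(1-P_k)$ satisfy $Q_1Q_2=Q_2Q_1=0$. Let $R_\theta$ project $\CC^2$ onto $(\cos\theta,\sin\theta)$. The $k$-family $R_0\otimes Q_1+R_\theta\otimes Q_2$, $0\leq\theta\leq\pi/2$, joins $Q\oplus0$ to $Q_1\oplus Q_2$. On the faces $s=0$ and $s=1$ it is independent of $z$, so $\psi_k$ restricts to zero there. By Stokes' theorem, we may replace $\psi_k(Q)$ by $\psi_k(Q_1)+\psi_k(Q_2)$ in the integral. The second form vanishes because $dQ_2=0$. For the first, $e\,de\,e=0$ gives
\[
Q_1(\nabla Q_1)^2=e\,de\,de\otimes P_k+e\otimes P_k(\nabla P_k)^2.
\]
Taking the $(m+1)$-th power shows that $\psi_k(Q_1)=\tr(e\,de\,de)\,\varphi_k(P_k)$. By Eq.\ \eqref{eq:Bott}, this edge contributes $2\pi i\,\varphi_k(P_k)$.

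\emph{From $(1,0)$ to $(0,1)$.} Here $sP_k+tx_k$ equals the idempotent $P_k$ modulo $\sJ_k$. Therefore $Q-e_0\otimes1\in\sJ_k$, and Lemma \ref{lem:forms}(iii) applies. At the initial point $Q=e_0\otimes1$, so $\eta_k=0$. At the final point $Q=P_{k-1}$, with $z=z_k$. There $\Theta'$ and $\nabla'$ are the $\Theta$ and $\nabla$ belonging to $k-1$, with $dz/z$ in place of $\xi_k$. Moving $dz/z$ past $\xi_0\cdots\xi_{k-1}$ gives
\[
\int_\TT\eta_k(P_{k-1})=(-1)^k\,2\pi i\,\varphi_{k-1}(P_{k-1}).
\]
So this edge contributes $\frac{2\pi i}{k}\varphi_{k-1}(P_{k-1})$.

\emph{From $(0,1)$ to $(0,0)$.} Here $Q=e(tx_k,z)$ commutes with $A_k$, and the contribution is zero by Lemma \ref{lem:forms}(ii).

Adding the three contributions proves the claim.
\end{proof}

\subsection{Integrality of the pairing}

\begin{thm}\label{thm:main}
For every admissible idempotent $P$,
\[
\kappa(P)=\Ch(P_0)\in\ZZ.
\]
In particular, $\kappa(P)$ is independent of $\tau$. If $P,P'$ are admissible, have norm at most $L$, and satisfy $\|P-P'\|<\delta(n,L)$, then $\kappa(P)=\kappa(P')$.
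\end{thm}

\begin{proof}
For $k=n$, we have $P(\nabla P)^2=P[\Theta,P]^2=P\Theta P\Theta P$, and hence $\Theta P(\nabla P)^n=(\Theta P)^{n+1}$. Its top coefficient is $[A_0,\dots,A_n]_P$, so
\[
\varphi_n(P)=\tfrac1{m!}\,\tau[A_0,\dots,A_n]_P.
\]
For $k=0$, Lemma \ref{lem:family} gives $\nabla P_0=\partial P_0=A_0\,\partial P_0$. The coefficients of $(\partial P_0)^n$ are trace class, so $\tau$ may be replaced by $\Tr$. Reading $\xi_j$ as $dz_j/z_j$, we find
\[
\varphi_0(P_0)=\frac{1}{m!\,(2\pi i)^n}\int_{\TT^n}\Tr\big(P_0(dP_0)^n\big)=(2\pi i)^{-m}\,\Ch(P_0).
\]
Proposition \ref{prop:step} gives $\varphi_0(P_0)=n!\,\varphi_n(P)$, as $n$ is even. Thus $\kappa(P)=\Ch(P_0)$, and Lemma \ref{lem:Chern} supplies the rest.
\end{proof}

\begin{cor}\label{cor:three}
Let $A+B+C=1$ be mutually orthogonal projections and $P$ a bounded idempotent. If $APBPCP$ is trace class for all six orderings of $A,B,C$, then
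\[
4\pi i\cdot\Tr[A,B,C]_P\in\ZZ.
\]
In particular, this holds for every polynomial $2$-partition and every idempotent in $\sB(M)$, in the sense of \cite{LT}.
\end{cor}

\begin{proof}
By Eq.\ \eqref{eq:Alt}, the operators $P_A,P_B,P_C$ commute modulo trace class operators. A closed full word beginning with $A$ has the form $ATA$, where $T$ is a product of these three operators containing $P_B$ and $P_C$. Modulo trace class operators, we can reorder it to begin with $AP_BP_C=APBPCP$. So the word is trace class. The same argument works for $B$ and $C$, and Lemma \ref{lem:tc} applies. In the setting of \cite{LT}, the six products are trace class by \cite[Lemma 3.18]{LT}.
\end{proof}

\begin{cor}
Let $a_0,\dots,a_n$ be bounded operators with sum $1$, such that every monomial containing all of them is trace class. Then
\[
\frac{(2\pi i)^m\,n!}{m!}\,\Tr\,\Alt(a_1,\dots,a_n)\in\ZZ.
\]
\end{cor}

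\begin{proof}
On $\sH^{n+1}$, take the coordinate projections $A_j$ and the idempotent $P$ with entries $P_{ij}=a_j$. A closed full word has the single non-zero entry $a_{i_1}\cdots a_{i_l}$, which is trace class. With $\tau$ as in Lemma \ref{lem:tc}, we get $\tau[A_0,\dots,A_n]_P=\Tr\,\Alt(a_0,\dots,a_n)$. Finally, $\Alt(a_0,\dots,a_n)=\Alt(1,a_1,\dots,a_n)=\Alt(a_1,\dots,a_n)$.
\end{proof}

\begin{rem}
For $n\geq4$, we do not know whether it suffices that the $(n+1)!$ summands in Eq.\ \eqref{eq:pairing} be trace class.
\end{rem}

\section{Extending the pairing to slowly decaying idempotents}

Let $(\Gamma,d)$ be a countable metric space, partitioned into non-empty sets $A_0,\dots,A_n$, and let $\sH=\bigoplus_{x\in\Gamma}\sH_x$. We write $T_{xy}:\sH_y\to\sH_x$ for the blocks of an operator $T$. The spaces $\sH_x$ may be infinite-dimensional. This covers $L^2(M)$: cut $M$ into tiles, each contained in one piece of the partition, and choose a point in each tile.

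\subsection{A Hilbert--Schmidt condition}

The geometry will enter only through the $1$-Lipschitz function
\[
\rho(x)=\max_j d(x,A_j).
\]
Call a hop $(x,y)$ \emph{$\varepsilon$-long} if $d(x,y)\geq\varepsilon\rho(x)$. Our condition on $P$ is
\begin{equation}\label{eq:HS}
\sum_{(x,y)\ \varepsilon\text{-long}}\|P_{xy}\|_{\HS}^2<\infty\qquad\text{for every }\varepsilon>0.
\end{equation}

\begin{lem}\label{lem:hops}
Suppose $(1+\varepsilon)^l\leq2$. A path $x_0,\dots,x_l$ which visits every $A_j$ has an $\varepsilon$-long hop $(x_i,x_{i+1})$. If $x_l=x_0$, it has at least two.
\end{lem}

\begin{proof}
If no hop is long, then $\rho(x_0)>0$ and $\rho(x_i)\leq(1+\varepsilon)^i\rho(x_0)$. For $i\geq1$, summing the hop lengths gives $d(x_0,x_i)<((1+\varepsilon)^i-1)\rho(x_0)\leq\rho(x_0)$. So the path misses the piece farthest from $x_0$, a contradiction. If the path is closed, delete a long hop. The remaining hops, read cyclically, form a path through the same points, so one of them is long.
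\end{proof}

\subsection{Integrality under weak decay}

\begin{thm}\label{thm:HS}
Let $P$ be a bounded idempotent satisfying Eq.\ \eqref{eq:HS}. Then $\tau(T)=\sum_x\Tr(T_{xx})$ converges absolutely for $T\in\sJ$ and makes $P$ admissible, so $\kappa(P)\in\ZZ$. Moreover, for any sequence of finite sets $K$ increasing to $\Gamma$,
\begin{equation}\label{eq:finite}
\kappa(P)=\frac{(2\pi i)^m\,n!}{m!}\lim_{K}\sum_\sigma\sgn(\sigma)\sum_{x_j\in A_{\sigma_j}\cap K}\Tr\big(P_{x_0x_1}P_{x_1x_2}\cdots P_{x_nx_0}\big).
\end{equation}
\end{thm}

\begin{proof}
Let $w$ be a full word with $l$ factors $P$, and choose $\varepsilon$ as in Lemma \ref{lem:hops}. Write $P=L+R$, where $L$ consists of the blocks of the $\varepsilon$-long hops. Then $L$ is Hilbert--Schmidt, and so $R$ is bounded. Expand $w$ into $2^l$ terms. The blocks of each term are iterated, strongly convergent sums over paths which visit every piece. By Lemma \ref{lem:hops}:
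\begin{itemize}
\item the term with no factor $L$ is zero;
\item terms with one factor $L$ are Hilbert--Schmidt and have zero diagonal blocks;
\item terms with at least two factors $L$ are trace class.
\end{itemize}
So $w$ is Hilbert--Schmidt, and $\tau(w)$ converges absolutely to the sum of the traces of the terms of the last kind.

Suppose that $w,w'$ together contain every index. As in Lemma \ref{lem:tc}, we may assume that $ww'$ and $w'w$ are closed full words. Expand both with the same $\varepsilon$. The terms of the last kind correspond as $TT'\leftrightarrow T'T$, where either $T,T'$ are both Hilbert--Schmidt or one of them is trace class. Hence $\tau(ww')=\tau(w'w)$, and Theorem \ref{thm:main} applies.

The inner sum in Eq.\ \eqref{eq:finite} is the diagonal sum of the closed word $A_{\sigma_0}P\cdots A_{\sigma_n}PA_{\sigma_0}$, with each $A_j$ replaced by $A_jK$. Again, only terms with at least two factors $L$ contribute. These converge in trace norm as $K\to1$ strongly, which proves Eq.\ \eqref{eq:finite}.
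\end{proof}

\begin{cor}\label{cor:power}
Let $|x|$ be the distance from a base point. Suppose that balls of radius $r$ have at most $C(1+r)^D$ points, and that
\[
1+|x|\leq C(1+\rho(x))^\mu,\qquad \|P_{xy}\|_\HS\leq C(1+|x|)^\nu(1+d(x,y))^{-\alpha},
\]
where $\mu\geq1$ and $\nu\geq0$. If
\[
\alpha>\tfrac12D(1+\mu)+\mu\nu,
\]
then Eq.\ \eqref{eq:HS} holds, and $\kappa(P)\in\ZZ$.
\end{cor}

\begin{proof}
Summing over dyadic shells about $x$ gives
\[
\sum_{y:\,d(x,y)\geq\varepsilon\rho(x)}\|P_{xy}\|^2_\HS\leq C_\varepsilon(1+|x|)^{2\nu}(1+\rho(x))^{D-2\alpha}\leq C'_\varepsilon(1+|x|)^{2\nu-(2\alpha-D)/\mu}.
\]
The last exponent is less than $-D$, so the sum over $x$ converges.
\end{proof}

\begin{example}\label{ex:standard}
Subsets $X_1,\dots,X_n$ determine the partition
\begin{equation}\label{eq:flag}
A_j=X_1^c\cap\dots\cap X_j^c\cap X_{j+1}\quad(0\leq j<n),\qquad A_n=X_1^c\cap\dots\cap X_n^c.
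\end{equation}
For $X_i=\{x_i\geq0\}\subseteq\ZZ^n$, we call it the \emph{standard partition}. Since $A_{i-1}\subseteq X_i$ and $A_n\subseteq X_i^c$, it has $\rho(x)\geq\max_i|x_i|$. So $D=n$ and $\mu=1$, and for $\nu=0$ the condition of Corollary \ref{cor:power} is $\alpha>n$.
\end{example}

\subsection{Sharpness of the exponent}

\begin{thm}\label{thm:sharp}
For every even $n\geq2$ and all small $\varepsilon>0$, there is an orthogonal projection $P$ on $\ell^2(\ZZ^n)$ with
\[
|P(x,y)|\leq C(1+|x-y|)^{-n}
\]
and the following property. For the standard partition and half-spaces, the operators $[A_0,\dots,A_n]_P$ and $\Alt(P_{X_1},\dots,P_{X_n})$ have finite rank, and their traces are fixed non-zero multiples of $\varepsilon^n$.
\end{thm}

\begin{proof}
We first find self-adjoint band matrices $T_1,\dots,T_n$ for which $\Alt(T_1,\dots,T_n)$ has finite rank and non-zero trace. Let $S$ be the unilateral shift and $E_{ij}$ the $m\times m$ matrix units. On $\ell^2(\NN)\otimes\CC^m$, put
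\[
W_1=S\otimes E_{11},\quad W_2=S^*\otimes E_{11},\quad W_{2r-1}=1\otimes E_{1r},\quad W_{2r}=1\otimes E_{r1}\quad(2\leq r\leq m).
\]
There are two kinds of non-zero products using each $W_j$ once. The first is an arrangement of $W_1$, $W_2$ and the $m-1$ blocks $W_{2r-1}W_{2r}$. The second begins with some $W_{2r}$, ends with $W_{2r-1}$, and has an arrangement of the other $m$ objects in between. Moving a block does not change the sign, whereas a cyclic shift does. Therefore
\[
\Alt(W_1,\dots,W_n)=[S,S^*]\otimes\Big(\frac{(m+1)!}{2}E_{11}-\frac{m!}{2}\sum_{r\geq2}E_{rr}\Big),
\]
which has trace $-m!$. Expand the left side by splitting each $W_j$ into its real and imaginary parts. These are block Toeplitz operators with Laurent polynomial symbols, so modulo finite-rank operators they multiply like their symbols. The Amitsur--Levitzki theorem \cite{AL} says that $\Alt$ of any $2m$ matrices of size $m\times m$ is zero. Hence every term $\Alt(T_1,\dots,T_n)$ of the expansion has finite rank, and at least one has non-zero trace. Fix such a term, and identify $\ell^2(\NN)\otimes\CC^m$ with $\ell^2(\NN)$ lexicographically.

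For $v\in\{0,1\}^n$, let
\[
a_v=2^{-n}\Big(1+\varepsilon\sum_i(2v_i-1)T_i\Big).
\]
For small $\varepsilon$, these are positive definite band matrices with sum $1$. Cholesky factorization gives $a_v=L_vL_v^*$, where $L_v$ is again a band matrix, of norm at most $1$. Let $O_v\subseteq\ZZ^n$ be the orthant on which $x_i<0$ exactly when $v_i=1$. Let $U_v:\ell^2(\NN)\to\ell^2(O_v)$ be the isometry sending $\delta_q$ to the normalized characteristic function of the cube
\[
C_{v,q}=\{x\in O_v:2^q\leq|x_i|<2^{q+1}\text{ for all }i\}.
\]
Then $V=\sum_vU_vL_v^*$ is an isometry, and we take $P=VV^*$. Its kernel vanishes outside the cubes, and for $x\in C_{v,q}$, $y\in C_{v',q'}$,
\[
P(x,y)=2^{-n(q+q')/2}\,(L_v^*L_{v'})_{qq'}.
\]
This is zero unless $|q-q'|$ is at most a fixed constant, and in that case $|x-y|\leq C2^q$. The decay bound follows.

Finally, $V^*O_vV=a_v$, so
\[
V^*X_iV=\tfrac12(1-\varepsilon T_i),\qquad V^*(A_j+\dots+A_n)V=2^{-j}\big(1+\varepsilon(T_1+\dots+T_j)\big).
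\]
With an even number of arguments, $\Alt$ vanishes if one argument is $1$. By Eq.\ \eqref{eq:Alt}, the two operators in the statement are $\varepsilon^nV\Alt(T_1,\dots,T_n)V^*$ multiplied by $2^{-n(n+1)/2}$ and $2^{-n}$, respectively.
\end{proof}

\section{Cohomological viewpoint}

\subsection{Relation to the Kubo trace}

Let $X_1,\dots,X_n$ be commuting orthogonal projections, with $X_i^c=1-X_i$. For $v\in\{0,1\}^n$, define the orthant $O_v=\prod_{v_i=0}X_i\prod_{v_i=1}X_i^c$. Call a set of vertices of the cube \emph{full} if no facet contains it. Call a word in $P$ and the $O_v$ full if its set of indices is full.

\begin{thm}\label{thm:Kubo}
Assume either that all closed full words in the orthants are trace class, or that the $X_i$ are non-empty proper subsets of $\Gamma$ and Eq.\ \eqref{eq:HS} holds with
\[
\rho(x)=\max_i\max\{d(x,X_i),d(x,X_i^c)\}.
\]
Then $P$ is admissible for the partition \eqref{eq:flag}, and
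\[
\frac{(2\pi i)^m}{m!}\,\tau\big(\Alt(P_{X_1},\dots,P_{X_n})\big)=\kappa(P)\in\ZZ,
\]
where $\tau$ is the sum of the traces of the diagonal blocks, indexed by the orthants or by $\Gamma$ respectively.
\end{thm}

\begin{proof}
A full word visits each $X_i$ and each $X_i^c$. So the proofs of Lemma \ref{lem:tc}, Lemma \ref{lem:hops} and Theorem \ref{thm:HS} apply unchanged, and give properties (i) and (ii) of Definition \ref{dfn:admissible} for words in the orthants. Since $A_{i-1}\leq X_i$ and $A_n\leq X_i^c$, a full word in the $A_j$ is a sum of full words in the orthants. In the second case of the theorem, all of these are Hilbert--Schmidt. In the first case, we check (i) for the $A_j$ as follows.

Consider a closed full word $A_jTA_j$ in the $A_i$, and its blocks $O_vTO_{v'}$ with $O_v,O_{v'}\leq A_j$. Expand $T$ into products $T'$ of operators $P_{O_w}$. Each $T'$ contains an orthant from every $A_i$, $i\neq j$. Hence $O_{v'}T'O_{v'}$ is trace class, but for $v\neq v'$ the word $O_vT'O_{v'}$ is not closed. We therefore interpret \emph{closed} in the first hypothesis to mean that the first and last orthants lie in the same piece of \eqref{eq:flag}; see Remark \ref{rem:closed}. With this convention every $O_vT'O_{v'}$ is trace class. Thus $P$ is admissible in both cases.

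Let $\Sigma$ be the simplex with vertex set $\{0,1\}^n$, and $\Sigma'$ the subcomplex of non-full sets. Then $\Sigma'$ is a union of $2n$ simplices, one for each facet. The nerve of this cover is the boundary of the $n$-dimensional cross-polytope. So $\Sigma'\simeq S^{n-1}$, and $H_n(\Sigma,\Sigma';\CC)\cong\CC$. The numbers
\[
c(v_0,\dots,v_n)=\tau[O_{v_0},\dots,O_{v_n}]_P,\qquad\{v_0,\dots,v_n\}\text{ full},
\]
define a relative $n$-chain. By Eq.\ \eqref{eq:Alt}, the coefficient of its boundary at a full tuple $(v_1,\dots,v_n)$ is $\tau(\Alt(P_{O_{v_1}},\dots,P_{O_{v_n}}))$. This vanishes, since $\tau$ is cyclic and a cyclic shift of $n$ letters is odd. So $c$ is a relative cycle.

If the span of functions $f_0,\dots,f_n$ on $\{0,1\}^n$ contains $1$, then $\det(f_i(v_j))$ is a cocycle on $\Sigma$. If it vanishes on $\Sigma'$, its value on $c$ is $\tau[f_0,\dots,f_n]_P$, where $f$ acts as $\sum_vf(v)O_v$. Both $(1,X_1^c,\dots,X_n^c)$ and $(A_0,\dots,A_n)$ give such relative cocycles. Evaluate them on the standard triangulation of the cube,
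\[
\sum_{\sigma}\sgn(\sigma)\,(0,\ b_{\sigma_1},\ b_{\sigma_1}+b_{\sigma_2},\ \dots,\ b_1+\dots+b_n),
\]
where the $b_i$ are the basis vectors. This is a relative cycle. The first cocycle gives $n!$. The second gives $1$, because only the simplex with $\sigma=\mathrm{id}$ meets every $A_j$. The homology is one-dimensional, so
\[
\tau[1,X_1^c,\dots,X_n^c]_P=n!\,\tau[A_0,\dots,A_n]_P.
\]
As $n$ is even, Eq.\ \eqref{eq:Alt} identifies the left side with $\tau(\Alt(P_{X_1},\dots,P_{X_n}))$.
\end{proof}

\begin{rem}\label{rem:closed}
In the first hypothesis of Theorem \ref{thm:Kubo}, a word in the orthants counts as closed when its first and last orthants lie in the same $A_j$. The hypothesis holds, in particular, when \emph{all} full words are trace class, as in both of the following cases.

For $n=2$, a full word contains two opposite quadrants. If the half-spaces are polynomially transverse and $P\in\sB(M)$, it is trace class by \cite[Theorem 3.7]{LT}. So Theorem \ref{thm:Kubo} contains the formula of \cite[Theorem 3.24]{LT}.

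If the half-spaces are coarsely transverse and $P$ is a scalar matrix plus a locally trace class operator of finite propagation, full words are locally trace class and have bounded support. This recovers the even case of \cite{LT2}, where the factor $n!$ is called equipartition.
\end{rem}

\subsection{Finite propagation and Roe's index class}

Let $M$ be a proper metric measure space, and $\sB_{\rm fin}(M)$ the algebra of locally trace class operators of finite propagation. A Borel partition is \emph{coarsely transverse} if the $r$-thickenings $(A_j)_r$ have bounded intersection for every $r$.

\begin{thm}\label{thm:vanishing}
For every coarsely transverse partition and every idempotent matrix $P$ over $\sB_{\rm fin}(M)$, we have $\kappa(P)=0$.
\end{thm}

\begin{proof}
Let $r$ exceed the propagation of $P$, and let $K$ be a bounded Borel set. The compact operator $K_rP$ is the identity on the range of $PK$, so $PK$ has finite rank. A full word $w$ with $l$ factors $P$ satisfies $w=wK$ for the bounded set $K=\bigcap_j(A_j)_{lr}$. Thus all full words have finite rank, and $P$ is admissible.

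By Lemma \ref{lem:family}, $P_0-c_0=\Pi(P_0-c_0)\Pi$ for some finite-rank projection $\Pi$. So $\Ch(P_0)$ is the Chern number of a finite idempotent matrix over $\CC[z_1^{\pm1},\dots,z_n^{\pm1}]$. We conclude as in \cite{Read,KF}. This ring has $K_0=\ZZ$ \cite{BHS}, so the bundle is stably trivial, and $\Ch(P_0)=0$.
\end{proof}

The pairing extends to the algebraic $K$-theory group $K_0(\sB_{\rm fin}(M))$, and for the standard partition of $\RR^{2m}$ it is non-zero on Roe's index class of the Dirac operator \cite{Roe,LT,LT2}. By Theorem \ref{thm:vanishing}, that class is not a difference of idempotent matrices over $\sB_{\rm fin}(\RR^{2m})$. Passing to the unitization is therefore necessary.

\section{Applications to physics}\label{sec:physics}

In this section, $\sH=\ell^2(\Gamma;\CC^N)$.

\subsection{Finite localization length}

Let $P$ be a random projection over $\ZZ^n$ with $\mathbb{E}\|P_{xy}\|_\HS^2\leq g(x-y)$, where $\sum_y(1+|y|)^ng(y)<\infty$. For the standard partition or half-spaces, a displacement $y$ is $\varepsilon$-long for at most $C_\varepsilon(1+|y|)^n$ starting points. So the sum in Eq.\ \eqref{eq:HS} has finite expectation, and Theorems \ref{thm:HS} and \ref{thm:Kubo} apply almost surely. For $n=2$ and covariant $P$, this moment bound is the condition of finite localization length in \cite{BES}. Eq.\ \eqref{eq:HS} is a version of that condition for a single sample, on an arbitrary space.

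\subsection{Hyperbolic lattices}

Kitaev's formula is used numerically on hyperbolic lattices \cite{CGLMBB}, where polynomial growth fails. For gapped Hamiltonians, only the growth of the interfaces between the pieces matters.

\begin{prop}
Suppose the balls of radius $r$ in $\Gamma$ have uniformly bounded cardinality. Let $H$ be bounded and self-adjoint, with $H_{xy}=0$ for $d(x,y)>r$, and let $P$ be its spectral projection below a gap. Let $Z$ be the set of sites within distance $r$ of a piece other than their own. If
\[
\sum_{x\in Z}e^{-\delta\rho(x)}<\infty\qquad\text{for every }\delta>0,
\]
then all full words are trace class, and $\kappa(P)\in\ZZ$.
\end{prop}

\begin{proof}
Write $P=\frac1{2\pi i}\oint G\,d\lambda$ with $G=(\lambda-H)^{-1}$. We use the Combes--Thomas argument \cite{CT}. By the Schur test, $\|e^{\delta f}He^{-\delta f}-H\|=O(\delta)$, uniformly over bounded real $1$-Lipschitz functions $f$. So for some $\delta>0$, the operators $e^{\delta f}Ge^{-\delta f}$ and $e^{\delta f}Pe^{-\delta f}$ are uniformly bounded. Let $T$ be a product of a fixed number of factors $G,P,A_i$, one of which is $A_q$. Taking $f=\pm\min\{d(\cdot,x),d(x,A_q)\}$ gives
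\[
\|T\chi_x\|+\|\chi_xT\|\leq Ce^{-\delta d(x,A_q)},
\]
where $\chi_x$ is the projection onto the site $x$.

A full word contains, for some $i\neq j$, the factor
\[
A_iPA_j=A_i[A_i,P]A_j=\frac1{2\pi i}\oint A_iG\,[A_i,H]\,GA_j\,d\lambda.
\]
The commutator $[A_i,H]$ is a sum of blocks of rank at most $N$, indexed by pairs with $x\in Z$ and $d(x,y)\leq r$. The piece farthest from $x$ occurs in the word to the left or to the right of such a block. So the block contributes at most $Ce^{-\delta\rho(x)}$ to the trace norm, and these bounds are summable. Now apply Lemma \ref{lem:tc} and Theorem \ref{thm:main}.
\end{proof}

For example, cut a uniformly discrete subset of the hyperbolic plane along three distinct geodesic rays from a base point. Then $Z$ has $O(R)$ points within distance $R$ of the base point, and $\rho(x)\geq|x|-C$ on $Z$. So the conductance is quantized for every spectral gap, however small.

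\subsection{Plateaux in a mobility gap}

The next result extends the constancy of the Hall conductance in a mobility gap \cite{EGS} to general spaces and all even degrees. The case of general spaces was raised in \cite[\S5.5]{LT}.

\begin{prop}
Let $H$ be self-adjoint, let $P_E=\chi_{(-\infty,E]}(H)$, and let $I$ be an open interval in which all eigenvalues have finite multiplicity. Suppose Eq.\ \eqref{eq:HS} holds with $\sup_{E\in I}\|(P_E)_{xy}\|_\HS$ in place of $\|P_{xy}\|_\HS$. Then $\kappa(P_E)$ is an integer independent of $E\in I$.
\end{prop}

\begin{proof}
As $E'\downarrow E$ or $E'\uparrow E$, the projections $P_{E'}$ converge strongly to $P_E$ or to $P_E^-=\chi_{(-\infty,E)}(H)$, respectively. In the proof of Theorem \ref{thm:HS}, their long parts $L$ then converge in Hilbert--Schmidt norm, by dominated convergence. The remainders $R$ and their adjoints converge strongly. So the terms with at least two factors $L$ converge in trace norm, and $\kappa(P_{E'})$ tends to $\kappa(P_E)$ or $\kappa(P_E^-)$.

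The difference $P_E-P_E^-$ has finite rank. By Eq.\ \eqref{eq:Alt}, $\kappa(P_E)-\kappa(P_E^-)$ is a linear combination of traces $\Tr\,\Alt(T_1,\dots,T_n)$ in which some $T_j$ has finite rank. They vanish, since a cyclic shift is odd. Thus $E\mapsto\kappa(P_E)$ is continuous and integer-valued.
\end{proof}

For the spaces and partitions of Corollary \ref{cor:power}, the summability hypothesis follows from the usual non-uniform localization bound $\sup_{E\in I}\|(P_E)_{xy}\|\leq C(1+|x|)^\nu e^{-\delta d(x,y)}$.

\begin{thebibliography}{99}
\small
\bibitem{AL} A.S.\ Amitsur, J.\ Levitzki, Minimal identities for algebras, Proc.\ Amer.\ Math.\ Soc.\ 1 (1950).
\bibitem{AS} J.E.\ Avron, R.\ Seiler, Quantization of the Hall conductance for general, multiparticle Schr\"odinger Hamiltonians, Phys.\ Rev.\ Lett.\ 54 (1985).
\bibitem{ASS} J.E.\ Avron, R.\ Seiler, B.\ Simon, Charge deficiency, charge transport and comparison of dimensions, Commun.\ Math.\ Phys.\ 159 (1994).
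\bibitem{Bass} H.\ Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.
\bibitem{BHS} H.\ Bass, A.\ Heller, R.G.\ Swan, The Whitehead group of a polynomial extension, Publ.\ Math.\ IH\'ES 22 (1964).
\bibitem{BES} J.\ Bellissard, A.\ van Elst, H.\ Schulz-Baldes, The noncommutative geometry of the quantum Hall effect, J.\ Math.\ Phys.\ 35 (1994).
\bibitem{CGLMBB} A.\ Chen, Y.\ Guan, P.M.\ Lenggenhager, J.\ Maciejko, I.\ Boettcher, T.\ Bzdu\v{s}ek, Symmetry and topology of hyperbolic Haldane models, arXiv:2304.03273.
\bibitem{CMST} L.\ Chen, T.\ Mazaheri, A.\ Seidel, X.\ Tang, The impossibility of exactly flat non-trivial Chern bands in strictly local periodic tight binding models, arXiv:1311.4956.
\bibitem{CT} J.M.\ Combes, L.\ Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Commun.\ Math.\ Phys.\ 34 (1973).
\bibitem{Cuntz} J.\ Cuntz, Noncommutative simplicial complexes and the Baum--Connes conjecture, Geom.\ Funct.\ Anal.\ 12 (2002).
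\bibitem{EF} A.\ Elgart, M.\ Fraas, On Kitaev's determinant formula, arXiv:2110.00599.
\bibitem{EGS} A.\ Elgart, G.M.\ Graf, J.H.\ Schenker, Equality of the bulk and edge Hall conductances in a mobility gap, Commun.\ Math.\ Phys.\ 259 (2005).
\bibitem{KF} A.\ Kapustin, L.\ Fidkowski, Local commuting projector Hamiltonians and the quantum Hall effect, arXiv:1810.07756.
\bibitem{Kitaev} A.\ Kitaev, Anyons in an exactly solved model and beyond, Ann.\ Phys.\ 321 (2006).
\bibitem{LT} M.\ Ludewig, G.C.\ Thiang, Quantization of conductance and the coarse cohomology of partitions, arXiv:2308.02819.
\bibitem{LT2} M.\ Ludewig, G.C.\ Thiang, Large-scale quantization of trace I: Finite propagation operators, arXiv:2506.10957.
\bibitem{PLB} E.\ Prodan, B.\ Leung, J.\ Bellissard, The non-commutative $n$th-Chern number ($n\geq1$), J.\ Phys.\ A 46 (2013).
\bibitem{Read} N.\ Read, Compactly supported Wannier functions and algebraic $K$-theory, Phys.\ Rev.\ B 95 (2017).
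\bibitem{Roe} J.\ Roe, Coarse cohomology and index theory on complete Riemannian manifolds, Mem.\ Amer.\ Math.\ Soc.\ 104 (1993), no.\ 497.
\bibitem{SR} P.\ Sathe, R.\ Roy, Topological triviality of flat Hamiltonians, arXiv:2309.06487.
\bibitem{Simon} B.\ Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer.\ Math.\ Soc., 2005.
\bibitem{Thiang-Fock} G.C.\ Thiang, Fractional index of Bargmann--Fock space and Landau levels, arXiv:2401.06660.
\bibitem{Thiang-det} G.C.\ Thiang, Proof of Kitaev determinant trivialization conjecture, arXiv:2512.12321.
\bibitem{TX} G.C.\ Thiang, J.\ Xia, Fock space: A bridge between Fredholm index and the quantum Hall effect, arXiv:2401.07449.
\end{thebibliography}

\end{document}
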